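\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newcommand{\Sc}{\mathbb{S}^1}
\newcommand{\xb}{{\bar x}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{A short proof that the multipliers of $Erg^\perp$ are the identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Erg^\perp$ be the class of automorphisms disjoint from every ergodic system. Berk, G\'orska and de la Rue proved that its multipliers are exactly the identities. We give a short proof of their theorem from textbook facts. It uses neither the description of $Erg^\perp$ by ergodic components, nor measurable selection of eigenfunctions, nor the theory of group extensions. The same proof works when $Erg$ is replaced by any class of ergodic systems containing the ergodic rotations.
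\end{abstract}

\section{Introduction}

Two measure-preserving automorphisms are disjoint, in the sense introduced by Furstenberg \cite{Fu} in 1967, if the product measure is their only joining. For a class $\mathcal A$ of automorphisms, let $\mathcal A^\perp$ consist of the automorphisms, ergodic or not, which are disjoint from all members of $\mathcal A$. When $\mathcal A$ is the class $Erg$ of ergodic systems, $\mathcal A^\perp$ contains the class $ID$ of identities, but also other systems, such as the twist $(x,y)\mapsto(x,x+y)$ of the torus. G\'orska, Lema\'nczyk and de la Rue \cite{Go-Le-Ru} showed that an automorphism lies in $Erg^\perp$ exactly when two of its ergodic components, chosen independently, are almost surely disjoint. Another proof of this characterisation is due to Glasner and Weiss \cite{Gl-We2}.

An automorphism $T\in\mathcal A^\perp$ is a \emph{multiplier} of $\mathcal A^\perp$ if joining $T$ with a member of $\mathcal A^\perp$, in any way, always produces a member of $\mathcal A^\perp$. The class $\mathcal M(\mathcal A^\perp)$ of multipliers can be large. This is so when $\mathcal A$ is the class of weakly mixing systems \cite{Gl1,Le-Pa}, and when it is the class of mixing systems, see \cite{Fa-Mo-Ze}. For ergodic systems the opposite happens, as conjectured by Lema\'nczyk and proved by Berk, G\'orska and de la Rue.

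\begin{theorem}[\cite{Be-Go-Ru}]\label{t:main}
$\mathcal M(Erg^\perp)=ID$.
\end{theorem}

The difficult inclusion is $\mathcal M(Erg^\perp)\subseteq ID$. Its proof in \cite{Be-Go-Ru}, the only earlier one known to us, treats two kinds of ergodic components. On components with non-trivial eigenvalues, it selects eigenfunctions by the Kuratowski--Ryll-Nardzewski theorem, builds a twist factor from them, and uses that factors of multipliers are multipliers. On weakly mixing components, it represents $T\times T$ and the map $(x,y)\mapsto(Ty,Tx)$ as group extensions. It then transfers disjointness from the first to the second by cocycle arguments, applying the characterisation of $Erg^\perp$ in both directions.

We keep the two test systems of \cite{Be-Go-Ru}, a shifted twist and the map $(x,y)\mapsto(Ty,Tx)$, and also the idea of creating a forbidden eigenvalue in a joining. The machinery around them is replaced by two observations.
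\begin{enumerate}
\item[(i)] No eigenfunction has to be selected. We draw the angle of the twist \emph{at random}, using a spectral measure of the ergodic component. One spectral computation then shows that the components of a multiplier are weakly mixing (Proposition~\ref{p:wm}).
\item[(ii)] Distinct components never have to be compared. The maps $T\times T$ and $(x,y)\mapsto(Ty,Tx)$ \emph{have the same square}, so an average of two measures carries disjointness from one to the other (Lemma~\ref{l:flip}).
\end{enumerate}
This is done in Section~\ref{s:only}. The inclusion $ID\subseteq\mathcal M(Erg^\perp)$ is deduced in Section~\ref{s:id} directly from the definition of disjointness. Since the structure theory of $Erg^\perp$ plays no role, the argument covers many other classes, as we record in Section~\ref{s:other}.

\section{Preliminaries}

We first list the classical facts on which the proof rests; see for instance \cite{Gl2}.

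\subsection{Automorphisms and joinings}

An automorphism is a measure-preserving Borel bijection $T$ of a standard Borel probability space $(X,\mu)$, considered modulo null sets. We write $(T,\mu)$ when the measure has to be specified. The ergodic decomposition of $(T,\mu)$ is denoted by
\[
\mu=\int\mu_\xb\,dP(\xb).
\]
A joining of $(T,\mu)$ and $(S,\nu)$ is a $T\times S$-invariant probability measure with marginals $\mu$ and $\nu$. We write $T\perp S$ if $\mu\otimes\nu$ is the only one.

Throughout, $R$ is an \emph{ergodic} automorphism of $(Z,\rho)$. If $\rho$ is written as an integral of $R$-invariant probability measures, then almost all of them equal $\rho$. In particular, an invariant measure bounded by $\rho$ is a multiple of $\rho$.

An automorphism $T$ is weakly mixing if all its eigenfunctions are constant. In that case $T^2$ and $T\times T$ are weakly mixing and $T\times R$ is ergodic, the products being taken with product measures.

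\subsection{Spectral measures and eigenvalues}

Let $m$ be the Haar measure of the unit circle $\Sc\subset\mathbb C$. The spectral measure $\sigma_{f,\mu}$ of $f\in L^2(\mu)$ is the positive measure on $\Sc$ determined by
\[
\int b^n\,d\sigma_{f,\mu}(b)=\int f\circ T^n\cdot\overline f\,d\mu\qquad(n\in\mathbb Z).
\]
Its mass at a point $c$ is the squared norm of the projection of $f$ on the eigenspace $\{h\in L^2(\mu):h\circ T=ch\}$. By separability, $T$ has at most countably many eigenvalues. A measure without atoms is called continuous.

For $c\in\Sc$, let $R_c$ be the rotation $u\mapsto cu$ on the closed subgroup $G_c$ generated by $c$. It is ergodic for the Haar measure $m_c$ of $G_c$. The following well-known obstruction is the only one we shall use.

\begin{lemma}\label{l:eig}
If $c\neq1$ and $T\perp R_c$, then $c$ is not an eigenvalue of $T$. Thus an element of $Erg^\perp$ has no eigenvalue other than $1$.
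\end{lemma}

\begin{proof}
Suppose that $F\circ T=cF$ with $F\neq0$. Dividing $F$ by the invariant function $1+|F|$, and multiplying it by $i$ if needed, we may assume that $|F|\le1$ and that $\operatorname{Re}F$ is not a.e.\ zero. The function $1+\operatorname{Re}(F(x)\overline u)$ on $X\times G_c$ is non-negative and $T\times R_c$-invariant. As $c\ne1$, we have $\int F\,d\mu=\int u\,dm_c=0$, so this function is the density of a joining with respect to $\mu\otimes m_c$. It differs from $1$ when $\operatorname{Re}F(x)\neq0$ and $u$ is close enough to $1$. Hence $T\not\perp R_c$.
\end{proof}

\section{Every identity is a multiplier}\label{s:id}

We cut a piece out of a joining and complete it by a product measure. A similar modification of joinings, on a set of ergodic components, appears in \cite[Section~2]{Go-Le-Ru}.

\begin{proposition}\label{p:id}
If $R$ is ergodic and $T\perp R$, then every joining of $T$ with an identity is disjoint from $R$.
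\end{proposition}

\begin{proof}
Let $\lambda$ be a joining of $T$ with the identity of $(Y,\nu)$, and let $\eta$ be a joining of $(T\times Id,\lambda)$ with $R$. Fix a Borel set $B\subseteq Y$ and define a $T\times R$-invariant measure on $X\times Z$ by
\[
\eta_B(A\times C):=\eta(A\times B\times C).
\]
Its first marginal is the $T$-invariant measure $\mu_B:=\lambda(\,\cdot\times B)\le\mu$. Its second marginal is $R$-invariant and bounded by $\rho$, so it is $\nu(B)\rho$. Therefore $\eta_B+(\mu-\mu_B)\otimes\rho$ is a joining of $T$ and $R$, and must equal $\mu\otimes\rho$. We get $\eta_B=\mu_B\otimes\rho$ for every $B$, that is, $\eta=\lambda\otimes\rho$.
\end{proof}

\section{Every multiplier is an identity}\label{s:only}

The first test system is the twist
\[
W:\Sc\times\Sc\to\Sc\times\Sc,\qquad W(a,u):=(a,-au),
\]
which preserves $\tau\otimes m$ for every probability measure $\tau$ on $\Sc$. The next lemma is folklore; we spell out the argument indicated in a footnote to Example~1 of \cite{Be-Go-Ru}.

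\begin{lemma}\label{l:twist}
If $\tau$ is continuous, then $(W,\tau\otimes m)\in Erg^\perp$.
\end{lemma}

\begin{proof}
Take a joining of $W$ with an ergodic $R$ and disintegrate it over the invariant coordinate $a$, as $\int\delta_a\otimes\eta_a\,d\tau(a)$. For a.e.\ $a$, the measure $\eta_a$ is invariant under $(u,z)\mapsto(-au,Rz)$, and its marginal on $Z$ is $\rho$ by ergodicity. Hence the functions $h_k(z):=\mathbb E_{\eta_a}[u^k\mid z]$ satisfy $h_k\circ R=(-a)^kh_k$. For $a$ outside a countable set, none of the numbers $(-a)^k$, $k\neq0$, is an eigenvalue of $R$. So for $\tau$-a.e.\ $a$ we have $h_k=0$ for all $k\neq0$, which means that $\eta_a=m\otimes\rho$.
\end{proof}

We now join a multiplier with a twist whose angle is random. If a component has an eigenvalue $b$ and we happen to draw $a=b$, then the eigenvalues $b$ and $-a$ have ratio $-1$. This ratio does not depend on the component, so it becomes an eigenvalue of the whole joining.

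\begin{proposition}\label{p:wm}
If $(T,\mu)\in\mathcal M(Erg^\perp)$, then $(T,\mu_\xb)$ is weakly mixing for $P$-a.e.\ $\xb$.
\end{proposition}

\begin{proof}
Fix a Borel set $A\subseteq X$, and put $g:=\one_A\circ T-\one_A$ and $\sigma_\xb:=\sigma_{g,\mu_\xb}$. The Fourier coefficients show that $\sigma_\xb$ depends measurably on $\xb$ and that $\int\sigma_\xb\,dP=\sigma_{g,\mu}$. The latter measure is continuous, since $g$ is orthogonal to the invariant functions and $T$ has no other eigenfunctions by Lemma~\ref{l:eig}. As $|g|\le1$, we can complete $\sigma_\xb$ to a probability measure
\[
\tau_\xb:=\sigma_\xb+\bigl(1-\sigma_\xb(\Sc)\bigr)m\ \ge\ \sigma_\xb ,
\]
and $\tau:=\int\tau_\xb\,dP$ is still continuous. The measure
\[
\lambda:=\int\mu_\xb\otimes\tau_\xb\otimes m\,dP(\xb)
\]
is a joining of the multiplier $T$ with $(W,\tau\otimes m)$. By Lemma~\ref{l:twist} it defines an element of $Erg^\perp$, so $-1$ is not an eigenvalue of $(T\times W,\lambda)$.

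For $F(x,a,u):=g(x)\overline u$ and $n\in\mathbb Z$ we have
\begin{align*}
\int F\circ(T\times W)^n\cdot\overline F\,d\lambda
&=\int g(T^nx)\,g(x)\,(-a)^{-n}\,d\lambda\\
&=\iiint(-b/a)^n\,d\sigma_\xb(b)\,d\tau_\xb(a)\,dP(\xb).
\end{align*}
Thus $\sigma_{F,\lambda}$ is the image of $\int\sigma_\xb\otimes\tau_\xb\,dP$ under $(b,a)\mapsto-b/a$, and
\[
0=\sigma_{F,\lambda}(\{-1\})=\int(\sigma_\xb\otimes\tau_\xb)\bigl(\{(b,a):b=a\}\bigr)\,dP(\xb).
\]
Since $\tau_\xb\ge\sigma_\xb$, the integrand is positive whenever $\sigma_\xb$ has an atom. Hence $\sigma_\xb$ is continuous for a.e.\ $\xb$.

For a.e.\ $\xb$ this holds simultaneously for all $A$ in a countable algebra generating the Borel sets. Fix such an $\xb$, and let $h\in L^2(\mu_\xb)$ satisfy $h\circ T=ch$ with $c\neq1$. Then
\[
0=\langle\one_A\circ T-\one_A,h\rangle_{L^2(\mu_\xb)}=(c-1)\langle\one_A,h\rangle_{L^2(\mu_\xb)}
\]
for all $A$ in the algebra, so $h=0$. Being ergodic, $(T,\mu_\xb)$ is therefore weakly mixing.
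\end{proof}

The second test system is $(S,\nu)$ on $X\times X$, where
\[
S(x,y):=(Ty,Tx),\qquad\nu:=\int\mu_\xb\otimes\mu_\xb\,dP(\xb).
\]
The use of such permuted products as counterexamples goes back to Rudolph \cite{Ru}. Both $S$ and $V:=T\times T$ preserve each $\mu_\xb\otimes\mu_\xb$, and $S^2=V^2$. The averaging below is in the spirit of Furstenberg's proof of unique ergodicity for skew products \cite{Fu0}.

\begin{lemma}\label{l:flip}
Assume that $(T,\mu_\xb)$ is weakly mixing for $P$-a.e.\ $\xb$. If $R$ is ergodic and $(V,\nu)\perp R$, then $(S,\nu)\perp R$.
\end{lemma}

\begin{proof}
Let $\eta$ be a joining of $(S,\nu)$ and $R$. It is invariant under $(S\times R)^2=(V\times R)^2$, so $\frac12\bigl(\eta+(V\times R)_*\eta\bigr)$ is a joining of $(V,\nu)$ and $R$, and equals $\nu\otimes\rho$. In particular $\eta\le2\,\nu\otimes\rho$, and the density $h$ of $\eta$ with respect to $\nu\otimes\rho$ is $S\times R$-invariant.

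For a.e.\ $\xb$, the automorphism $(S,\mu_\xb\otimes\mu_\xb)$ is weakly mixing, because its square $T^2\times T^2$ is. So $\mu_\xb\otimes\mu_\xb\otimes\rho$ is ergodic for $S\times R$, and $h$ is a.e.\ constant for this measure. Consequently, the equality
\[
h(x,y,z)=\int h(x,y,z')\,d\rho(z')
\]
holds $\mu_\xb\otimes\mu_\xb\otimes\rho$-a.e.\ for a.e.\ $\xb$, and hence $\nu\otimes\rho$-a.e. The right-hand side is $1$ for $\nu$-a.e.\ $(x,y)$, as $\eta$ projects on $\nu$. Thus $\eta=\nu\otimes\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Proposition~\ref{p:id} shows that identities belong to $Erg^\perp$ (take for $T$ the one-point system) and that they are multipliers.

Conversely, let $(T,\mu)\in\mathcal M(Erg^\perp)$. Since $\nu$ joins the multiplier $T$ with $T\in Erg^\perp$, we have $(V,\nu)\in Erg^\perp$. By Proposition~\ref{p:wm} and Lemma~\ref{l:flip}, also $(S,\nu)\in Erg^\perp$. Now draw $(x,y)$ according to $\nu$, and let $t$ be $x$ or $y$ with equal probabilities. The law of $(t,x,y)$ is
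\[
\kappa:=\int\frac{\delta_x+\delta_y}{2}\otimes\delta_{(x,y)}\,d\nu(x,y).
\]
Its marginals are $\mu$ and $\nu$, and $T\times S$ sends the integrand at $(x,y)$ to the integrand at $S(x,y)$. So $\kappa$ is a joining of $T$ and $S$, whence $(T\times S,\kappa)\in Erg^\perp$. The function
\[
F(t,x,y):=\one_{\{t=x\}}-\one_{\{t=y\}}
\]
satisfies $F\circ(T\times S)=-F$. By Lemma~\ref{l:eig},
\[
0=\int|F|\,d\kappa=\nu(\{x\neq y\}).
\]
It follows that almost every $\mu_\xb$ is a Dirac measure. An invariant Dirac measure sits at a fixed point, so $Tx=x$ for $\mu$-a.e.\ $x$.
\end{proof}

\section{A remark on other classes}\label{s:other}

Proposition~\ref{p:id} and Lemma~\ref{l:flip} deal with one ergodic automorphism $R$ at a time. For this reason the proof gives more than Theorem~\ref{t:main}.

\begin{corollary}
If a class $\mathcal A\subseteq Erg$ contains $R_c$ for every $c\in\Sc\setminus\{1\}$, then $\mathcal M(\mathcal A^\perp)=ID$.
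\end{corollary}

\begin{proof}
By Lemma~\ref{l:eig}, elements of $\mathcal A^\perp$ have no eigenvalue other than $1$. By Lemma~\ref{l:twist}, $\mathcal A^\perp$ contains $(W,\tau\otimes m)$ for every continuous $\tau$. These are the only properties of $Erg^\perp$ used in Proposition~\ref{p:wm}, which therefore holds for multipliers of $\mathcal A^\perp$. The proof of Theorem~\ref{t:main} now applies with $\mathcal A^\perp$ in place of $Erg^\perp$, Proposition~\ref{p:id} and Lemma~\ref{l:flip} being used for each $R\in\mathcal A$.
\end{proof}

For example, $\mathcal A$ may consist of the ergodic systems with discrete spectrum, of the ergodic distal systems, or of the ergodic systems of zero entropy.

\end{document}
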